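# The needlets bispectrum away from Gaussianity: optimal rates and the Cramér–Rao bound for $f_{NL}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the amplitude $f$ of local non-Gaussianity can be measured from one realization of a spherical random field when $f$ is not zero. At resolution $L$, and for angular power spectra of order $l^{-\alpha}$ with $\alpha>2$, the usual figure for the error is $1/L$. We show that it fails when the field that modulates the small-scale power is partly hidden from the observer. In the two-field model the optimal rate among all estimators is $|f|^{1-2/\alpha}L^{-2/\alpha}$. It is attained, with noise and missing data, by a self-normalized needlets bispectrum whose smallest multipole is $(|f|L)^{2/\alpha}$. For any finite number of fields and $|f|\ll L^{-1/2}$, we find the Fisher information of the full likelihood, with its exact constant. The score is asymptotically the sum of a squeezed bispectrum and a squeezed trispectrum, and we compute the share of each.

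## Contents

1. Introduction
2. Some background material
3. The needlets bispectrum and the optimal rate
4. The Cramér–Rao bound
5. Discussion

## 1. Introduction

This paper concerns the measurement of non-Gaussianity from a single realization of an isotropic random field
$$T(x)=\sum_{l,m}a_{lm}Y_{lm}(x),\qquad x\in S^2,$$
observed at a growing resolution $L$. The motivation comes from the Cosmic Microwave Background (CMB). There the standard alternative to Gaussianity is the *local model*, in which $T$ is a linear function of one or more Gaussian fields plus $f$ times a quadratic function of them. Up to a conventional factor, $f$ is the parameter known as $f_{NL}$.

The main statistical tool is the bispectrum, whose high resolution theory was developed in [11]. Lan and Marinucci [9] introduced a needlet version, designed for incomplete maps, and proved central limit theorems for it under Gaussianity. Their last section argues heuristically that it remains powerful against the local model, and that the most squeezed configurations are the best. The statistic was then used to estimate $f_{NL}$ from WMAP data [15]. These works leave open whether $f$ can be recovered when it is different from zero, at what rate, and whether some other statistic does better.

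These questions have been debated in the physics literature. At $f=0$ the bispectrum saturates the Cramér–Rao bound [1]. Kogo and Komatsu [8] argued that the trispectrum becomes more informative when $f\neq0$. Creminelli, Senatore and Zaldarriaga [4] reached the opposite conclusion by a perturbative calculation for one scale-invariant field on a flat sky. They found that a realization-dependent normalization restores an error of order $1/L$, up to a logarithm, and that the trispectrum adds nothing. They also argued that projection along the line of sight does not change these scalings. The claim about the trispectrum was disputed in [7], and the improved estimator was found in [16] to lose accuracy with realistic transfer functions. For related questions on galaxy surveys, see [2]. The difficulty is that, with several fields or layers, the likelihood is an integral over unobserved fields and has no usable closed form.

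We answer these questions for spectra $c_l\approx l^{-\alpha}$, $\alpha>2$, which is the range considered in [9]. The answer depends on one number $\kappa\ge0$. To first order, the local power of $T$ at small scales is multiplied by $1+4f(G+\kappa H)$. Here $G$ is the Gaussian part of $T$, and $H$ is an independent field that does not appear in it. The modulation can be reconstructed with a white noise of order $1/L$. Below the multipole $(\kappa|f|L)^{2/\alpha}$ the hidden term exceeds this noise, so that better resolution no longer helps at those scales. Our results are the following.

- **The optimal rate (Theorem 3).** In the two-field model with $\kappa>0$, no estimator has an error of smaller order than $|f|^{1-2/\alpha}L^{-2/\alpha}$. A self-normalized needlets bispectrum attains this order from any open part of the sphere. At fixed $f\ne0$ the rate is thus $L^{-2/\alpha}$, and it is reached at an intermediate degree of squeezing.
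- **The Cramér–Rao bound (Theorem 6).** For any finite number of fields and $|f|\ll L^{-1/2}$, we identify the score and the Fisher information of the full likelihood. If $\kappa=0$, the conclusions of [4] hold. If $\kappa>0$ and $|f|L\to\infty$, the information is $o(L^2)$, and the trispectrum contributes $2\kappa^2(1-2/\alpha)$ times as much as the bispectrum.

We know of no earlier rigorous result on either question. Several ideas come from elsewhere. Normalizing by the observed power is proposed in [4]. Reading squeezed polyspectra as spectra of a reconstructed modulation field is familiar in cosmology [14]. Slow rates caused by a hidden modulation are known in stochastic volatility [6, 3]. The representation of a score as a conditional Skorokhod integral follows Gobet [5].

Section 2 describes the model and collects some estimates for Gaussian polynomials. Section 3 proves the optimal rate, and Section 4 the Cramér–Rao bound. Section 5 discusses the scope of the results.

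## 2. Some background material

### 2.1. The local model

Let $Y_i$, $i=(l,m)$, be real orthonormal spherical harmonics, and write $u_i=\langle u,Y_i\rangle$. A sequence indexed by $l$ is identified with the corresponding multiplier operator. We write $P_{\ge N}$, $P_{<N}$, and so on, for projections on ranges of multipoles. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ never depend on $L$ or $f$. Throughout, $|f|\le f_0$ for a fixed $f_0>0$.

**Condition A.** The sequence $(c_l)_{l\ge0}$ is positive, and $l^\alpha c_l\to c_\infty\in(0,\infty)$ for some $\alpha>2$.

Let $\Phi=(\Phi_1,\dots,\Phi_p)$ consist of independent, centred, isotropic Gaussian fields with spectrum $c_l$. They are continuous because $\alpha>2$. Fix a unit vector $e\in\mathbb R^p$ and a symmetric matrix $Q$ with $e\cdot Qe=1$. The local model is
$$T=e\cdot\Phi+fq,\qquad q=\Phi\cdot Q\Phi-\mathbb E(\Phi\cdot Q\Phi).\tag{1}$$
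This is the second-order form of the multi-field models of [10]. For every $Q$, its reduced bispectrum is $2f(c_{l_1}c_{l_2}+c_{l_1}c_{l_3}+c_{l_2}c_{l_3})$ to first order in $f$, which is the Sachs–Wolfe shape used in [9].

Write $Qe=e+\kappa n$, where $\kappa\ge0$ and $n$ is a unit vector orthogonal to $e$, and put
$$G=e\cdot\Phi,\qquad H=n\cdot\Phi,\qquad \Theta=Qe\cdot\Phi=G+\kappa H.$$
If $\kappa=0$, then $n$ and $H$ are not needed. This is the case of equality in the Suyama–Yamaguchi inequality [17]. There are three basic examples.

- *One field:* $T=G+f(G^2-\mathbb EG^2)$, with $\kappa=0$.
- *Two fields:* $T=G+f(\Theta^2-\mathbb E\Theta^2)$, with any $\kappa>0$.
- *Layers:* a line-of-sight integral is replaced by a weighted sum $\sum_ae_a(\Phi_a+f'\Phi_a^2)$ of independent layers, with $\sum e_a^3\neq0$. Then $1+\kappa^2=\sum e_a^4/(\sum e_a^3)^2$, so $\kappa>0$ unless the non-zero weights are all equal.

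We observe
$$X=T+\nu W,\qquad \nu^2=c_L,$$
on an open set $\Omega\subset S^2$, where $W$ is an independent Gaussian white noise. Thus $L$ is the multipole at which signal and noise are equal. The spectrum, $e$ and $Q$ are known. Set
$$Z=G+\nu W,\qquad C_l=c_l+\nu^2,\qquad w_l=c_l/C_l,\qquad s_N=N^{1-\alpha/2}.$$
Non-integer subscripts of $c$, $C$ and $w$ stand for their integer parts.

### 2.2. Gaussian polynomials

A random variable or field is called *polynomial* if it belongs to a sum of Wiener chaoses of $(\Phi,W)$ whose order is bounded independently of $L$. For variables we write $\|F\|^2=\mathbb EF^2$, and $O(t)$ denotes a variable of norm $\lesssim t$. For fields we write
$$\|u\|^2=\mathbb E\int u^2,\qquad \|u\|_C^2=\mathbb E\sum_iu_i^2/C_l.$$
In particular, $\|P_{\ge N}\Phi_a\|\lesssim s_N$ and $\|\Phi_a\|_C\lesssim L$.

The Cameron–Martin space consists of the pairs $U=(U^\Phi,U^W)$ with
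$$|U|^2=\sum_i|U_i^\Phi|^2/c_l+\sum_i(U_i^W)^2<\infty.$$
We use three standard facts [13].

1. *Hypercontractivity:* $\|FF'\|\lesssim\|F\|\|F'\|$ for polynomial $F,F'$.
2. *The Poincaré inequality:* $\operatorname{Var}F\le\mathbb E|DF|^2$. It also holds conditionally on any set of Gaussian coordinates, with the gradient taken in the remaining ones.
3. *The divergence:* for polynomial $U$, we have $\mathbb E[F\delta(U)]=\mathbb E[D_UF]$ and $\|\delta(U)\|^2\lesssim\mathbb E|U|^2$.

We also need the identity
$$\sum_{l_3}(2l_3+1)\begin{pmatrix}l_1&l_2&l_3\\0&0&0\end{pmatrix}^2=1.\tag{2}$$
The spectrum of $q$ at $l$ is a constant times
$$\sum_{l_1,l_2}(2l_1+1)(2l_2+1)c_{l_1}c_{l_2}\begin{pmatrix}l_1&l_2&l\\0&0&0\end{pmatrix}^2.$$
One of $l_1,l_2$ is at least $l/2$. Summing over that index by (2) gives $\mathbb Eq_i^2\lesssim c_l$.

**Lemma 1.** *Let $u$ be a polynomial field and $v$ an isotropic polynomial field.*

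*a) We have $\|uv\|\lesssim\|u\|\|v\|$ and $\|uv\|_C\lesssim\|u\|_C\|v\|+\|u\|\|v\|_C$.*

*b) If $u$ has only multipoles $\ge N/2$, then for every $N'\ge0$*
$$\|c^{1/2}P_{\ge N'}(\Phi_au)\|^2\lesssim(c_N+c_{N'}s_N^2)\|u\|^2.$$

*Proof.* a) The first bound is hypercontractivity at each point, since $\mathbb Ev(x)^2$ is constant. Splitting both factors at $N/2$, it gives
$$\|P_{\ge N}(uv)\|\lesssim\|P_{\ge N/2}u\|\|v\|+\|u\|\|P_{\ge N/2}v\|.$$
The second bound follows, because $\|u\|_C^2\approx\|u\|^2+\sum_NN^\alpha\|P_{\ge N}u\|^2$, with the sum over dyadic $N\le L$.

b) The multipoles $\ge N/4$ of the product have weight $O(c_N)$. Only $P_{\ge N/4}\Phi_a$ contributes to the others, and their weight is $O(c_{N'})$. $\square$

The next lemma describes how the local power of the data responds to long wavelengths.

**Lemma 2.** *Let $A,A'$ be multipliers bounded by one and supported in $[N/2,4N]$, and let $l\le N/2$. Then*
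$$\langle Y_i,AX\cdot A'X\rangle=\langle Y_i,AZ\cdot A'Z\rangle+fr_l\Theta_i+O\big(|f|N(c_NC_N)^{1/2}+f^2s_N^2c_l^{1/2}\big),$$
*where*
$$r_l=2\,\mathbb E\langle Y_i,\ AZ\cdot A'(Y_i\,wZ)+A(Y_i\,wZ)\cdot A'Z\rangle.$$
*Moreover $|r_l|\lesssim s_N^2$. The first term on the right has standard deviation $O(NC_N)$, and it is centred if $l\ge1$.*

*Proof.* The last sentence follows from the Poincaré inequality and isotropy. Only multipoles of $Z$ in $[N/2,4N]$ contribute to $r_l$, so the Cauchy–Schwarz inequality gives $|r_l|\lesssim N^2w_NC_N\approx s_N^2$.

Expand $X=Z+fq$. The variable $\langle Y_i,AZ\cdot A'q\rangle$ has components in the third and first chaoses. Let $(\Phi',Z')$ be an independent copy of $(\Phi,Z)$. The norm of the third chaos component is at most a constant times
$$\|\langle Y_i,AZ'\cdot A'q\rangle\|\lesssim C_N^{1/2}s_N\approx N(c_NC_N)^{1/2}.$$
The first chaos component is the average over the copy of $\langle Y_i,AZ'\cdot A'(2Q\Phi\cdot\Phi')\rangle$. Since $\mathbb E[\Phi'\mid Z']=e\,wZ'$, we may replace $Q\Phi\cdot\Phi'$ by $\Theta\,wZ'$. The result is linear and rotation-equivariant in $\Theta$, so it is a multiple of $\Theta_i$ by Schur's lemma. Adding the term with $A$ and $A'$ exchanged gives $r_l\Theta_i$.

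It remains to bound $F=\langle Y_i,Aq\cdot A'q\rangle$. Condition on $\Phi_<=P_{<l/2}\Phi$. Both multipliers annihilate $\Phi_<\cdot Q\Phi_<$. Hence the conditional mean of $Aq\cdot A'q$ is a constant plus an equivariant quadratic function of $\Phi_<$. For $l\ge1$ such a field has only multipoles below $l$, so $\mathbb E[F\mid\Phi_<]=0$. For $l=0$ the conditioning is trivial and $|\mathbb EF|\lesssim s_N^2$.

The $L^2$ gradient of $F$ in $\Phi$ is $2Q\Phi\,u$, where $u=A(Y_iA'q)+A'(Y_iAq)$ and $\|u\|\lesssim s_N$. By the conditional Poincaré inequality and Lemma 1(b),
$$\|F\|^2\lesssim(c_N+c_ls_N^2)s_N^2.$$
Since $f$ is bounded, $f^2F$ is within the stated error. $\square$

## 3. The needlets bispectrum and the optimal rate

### 3.1. The statistic

In this section we work with the two-field model, with $\kappa>0$. It can be written as
$$T=\phi+\sigma+\lambda(\sigma^2-\mathbb E\sigma^2),\qquad \lambda=(1+\kappa^2)^2f,$$
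where $\sigma=\Theta/(1+\kappa^2)$ and $\phi=G-\sigma$. These two fields are independent, and their spectra are positive multiples of $c_l$. Let $\lambda_0=(1+\kappa^2)^2f_0$.

Fix a smooth window $b\ge0$, supported in $[1/2,2]$ and not identically zero. Choose $M$ with $L^\eta\le M=o(L)$ for some $\eta>0$, and define the needlet operators
$$K=b(l/M),\qquad J=b(l/L).$$
By [12], their kernels satisfy, for every $k$,
$$|K(x,y)|\lesssim\frac{M^2}{(1+Md(x,y))^k},\qquad |J(x,y)|\lesssim\frac{L^2}{(1+Ld(x,y))^k},\tag{3}$$
where $d$ is the geodesic distance. Fix $\chi\in C_c^\infty(\Omega)$ with $\chi\ge0$ and $\int\chi=1$, and put
$$\mathcal B=\int\chi\,(KX)(JX)^2,\qquad \mathcal P=\int\chi\,(KX)^2.$$
The values of $KX$ and $JX$ are, up to normalization, needlet coefficients. Thus $\mathcal B$ is an integral form of the statistic $I_{j_1j_2j_2}$ of [9], with $2^{j_1}=M$ and $2^{j_2}=L$.

When $\Omega\ne S^2$, we compute these statistics from $X1_\Omega$. By (3), this changes them by $O(L^{-k})$ for every $k$. We may therefore analyse the full-sky versions.

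Their expectations are
$$\mathbb E\mathcal B=\lambda\beta_1+\lambda^3\beta_3,\qquad \mathbb E\mathcal P=\pi_0+\pi_1+\lambda^2\pi_2,$$
with known coefficients. Here $\pi_0$ is the variance of $K(\phi+\nu W)(x)$, and $\pi_1\approx s_M^2$ is that of $K\sigma(x)$. The coefficient $\beta_1$ is a positive constant times
$$\sum_{l_1,l_2,l_3}b\Big(\frac{l_1}M\Big)b\Big(\frac{l_2}L\Big)b\Big(\frac{l_3}L\Big)\prod_{j=1}^3(2l_j+1)\begin{pmatrix}l_1&l_2&l_3\\0&0&0\end{pmatrix}^2(c_{l_1}c_{l_2}+c_{l_1}c_{l_3}+c_{l_2}c_{l_3}).$$
All terms are non-negative, and $|l_3-l_2|\le2M=o(L)$. Hence (2) gives $\beta_1\gtrsim s_M^2s_L^2$.

Put
$$\widehat A=\frac{\mathcal P-\pi_0}{\pi_1},\qquad \tau=\frac{\beta_3}{\beta_1}-\frac{\pi_2}{\pi_1}.$$
Let $\widehat\lambda$ minimize $|\mathcal B/\beta_1-t\widehat A-t^3\tau|$ over $|t|\le\lambda_0$, and set $\widehat f=\widehat\lambda/(1+\kappa^2)^2$. We shall see that $\tau\to0$. The estimator is thus essentially the needlets bispectrum divided by the needlet power at its smallest frequency.

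### 3.2. The optimal rate

**Theorem 3.** *Assume Condition A and the two-field model with $\kappa>0$.*

*a) There is $\delta_0>0$ with the following property. Let $|f|L\ge1$ and $\Delta=\delta_0|f|^{1-2/\alpha}L^{-2/\alpha}$. Then every estimator $\widetilde f$, even one that uses the whole sphere, satisfies*
$$\max_{f'\in\{f,\,f+2\Delta\}}\mathbb P_{f'}\big(|\widetilde f-f'|\ge\Delta\big)\ge\frac14.$$

*b) For every non-empty open set $\Omega$, uniformly in $|f|\le f_0$,*
$$\widehat f-f=O_{\mathbb P}(\Delta_M),\qquad \Delta_M=\frac{|f|}M+\frac{M^{\alpha/2-1}}L.$$

The choice $M\approx(|f|L)^{2/\alpha}$ matches the lower bound whenever $|f|\ge L^{-1+\eta'}$ for some $\eta'>0$. The choice $M=L^{2/\alpha}$ needs no knowledge of $f$, and gives the minimax rate $L^{-2/\alpha}$ on $[-f_0,f_0]$.

*Proof.* **(a)** The idea is to increase $\lambda$ and shrink the long modes of $\sigma$ by the same factor. This leaves the modulation by those modes unchanged.

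Let $M=(|f|L)^{2/\alpha}$ and $\lambda'=(1+t)\lambda$, with $t=2\Delta/f$, so that $|t|=2\delta_0/M$. In this part of the proof, write $u_0=P_{<M}u$ and $u_1=u-u_0$ for any field $u$. We compare two joint laws. The first is that of $(\sigma,X)$ under $\lambda$. The second is that of $((1+t)\sigma_0+\sigma_1,X)$ under $\lambda'$.

The first components differ by a rescaling of $O(M^2)$ Gaussian coordinates, so their Kullback–Leibler divergence is $O(t^2M^2)$. Given that the first component equals $u$, the field $X$ is Gaussian under both laws. Its covariance is that of $\phi+\nu W$, whose spectrum is $\approx C_l$ because $\kappa>0$. The two conditional means differ by
$$R(u)=-\frac t{1+t}(u_0+\lambda u_0^2)+t\lambda(u_1^2-\mathbb E\sigma^2).$$
We have $\|\sigma_0\|_C\lesssim M$. By Lemma 1(a), $\|\sigma_0^2\|_C\lesssim M$ and $\|\sigma_1^2\|_C\lesssim Ls_M$. Since $|f|Ls_M=M$, it follows that $\|R(\sigma)\|_C\lesssim|t|M$.

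By the chain rule, the divergence between the joint laws is $O(t^2M^2)=O(\delta_0^2)$. The same bound holds for the laws of $X$. For small $\delta_0$, Pinsker's inequality shows that their total variation distance is at most $1/2$. This proves (a).

**(b)** From now on, let
$$\sigma_0=P_{<M/8}\sigma,\qquad \sigma_1=\sigma-\sigma_0,\qquad a=1+2\lambda\sigma_0,\qquad A_0=\int\chi a^2.$$
Lemmas 4 and 5 below give
$$\frac{\mathcal B-\mathbb E\mathcal B}{\beta_1}=\lambda(A_0-\mathbb EA_0)+O(\Delta_M),\qquad \frac{\mathcal P-\mathbb E\mathcal P}{\pi_1}=A_0-\mathbb EA_0+O(1/M).$$
Subtracting $\lambda$ times the second relation from the first, we obtain
$$\mathcal B/\beta_1-\lambda\widehat A-\lambda^3\tau=O(\Delta_M).\tag{4}$$

Lemma 5 also shows that $1+\lambda^2\beta_3/\beta_1$ and $1+\lambda^2\pi_2/\pi_1$ both equal $\mathbb EA_0+o(1)$. Taking $\lambda=\lambda_0$ gives $\tau\to0$. Moreover,
$$\widehat A-\int\chi(1+2\lambda\sigma)^2\to0$$
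in probability, uniformly in $\lambda$. Almost surely $\sigma$ is not constant on $\{\chi>0\}$, so the minimum of this integral over $|\lambda|\le\lambda_0$ is positive.

Therefore, with probability as close to one as we wish, the derivative of $t\mapsto t\widehat A+t^3\tau$ on $[-\lambda_0,\lambda_0]$ is bounded below by a positive constant for large $L$. Part (b) now follows from (4). $\square$

The normalization cannot be dropped. For fixed $f\ne0$ and $\Delta_M\to0$, the same proof shows that $\mathcal B/\beta_1$ converges to the random limit $\lambda\int\chi(1+2\lambda\sigma)^2$.

**Lemma 4.** *We have $\|\mathcal B-\mathbb E[\mathcal B\mid\sigma_0]\|\lesssim\beta_1\Delta_M$ and $\|\mathcal P-\mathbb E[\mathcal P\mid\sigma_0]\|\lesssim\pi_1/M$.*

*Proof.* The $L^2$ gradient of $\mathcal B$ in $X$ is $u+u'$, where
$$u=K\big(\chi(JX)^2\big),\qquad u'=2J(\chi\,KX\cdot JX).$$
Apply the Poincaré inequality in $(\sigma_1,\phi,W)$. The derivative in $\sigma_1$ multiplies the gradient by $1+2\lambda\sigma$ and projects it on the multipoles $\ge M/8$. Since $\nu^2\lesssim c_l$ for $l\le2L$, Lemma 1 gives
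$$\|\mathcal B-\mathbb E[\mathcal B\mid\sigma_0]\|^2\lesssim c_M\|u\|^2+(c_L+f^2c_Ms_L^2)\|u'\|^2.$$
Lemma 1(a) also gives $\|u'\|\lesssim s_Ms_L$.

In $u$ we may replace $\chi$ by $P_{<M/4}\chi$, with an error $O(L^{-k})$ for every $k$. Then only the multipoles of $(JX)^2$ between $M/4$ and $9M/4$ contribute. By Lemma 2, each of these $O(M^2)$ coefficients has second moment $\lesssim s_L^4(L^{-2}+f^2c_M)$. Altogether,
$$\|\mathcal B-\mathbb E[\mathcal B\mid\sigma_0]\|^2\lesssim s_M^2s_L^4(L^{-2}+f^2c_M)\lesssim\beta_1^2\Delta_M^2.$$

The gradient of $\mathcal P$ is $2K(\chi KX)$, of norm $O(s_M)$. The same argument gives the bound $c_Ms_M^2\approx\pi_1^2/M^2$. $\square$

**Lemma 5.** *We have*
$$\mathbb E[\mathcal B\mid\sigma_0]=\lambda\beta_1(A_0+E_1),\qquad \mathbb E[\mathcal P\mid\sigma_0]=\pi_0+\pi_1(A_0+E_2),$$
*where $E_1,E_2$ have standard deviations $O(1/M)$ and means $o(1)$, uniformly in $|\lambda|\le\lambda_0$.*

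*Proof.* We begin with a general estimate. Let $\Gamma(x;y,z)$ be a rotation-invariant kernel, and put
$$\beta=\iint\Gamma\,dy\,dz,\qquad |\Gamma|_*=\iint|\Gamma|\,\big(1+Md(x,y)+Md(x,z)\big)\,dy\,dz.$$
We claim that
$$\iiint\chi(x)\Gamma(x;y,z)\,a(y)a(z)-\beta A_0\tag{5}$$
has standard deviation $O(|\Gamma|_*/M)$ and mean $o(|\Gamma|_*)$. To see this, write
$$a(y)a(z)=\tfrac12a(y)^2+\tfrac12a(z)^2-2\lambda^2(\sigma_0(y)-\sigma_0(z))^2.$$
By invariance and the smoothness of $\chi$,
$$\iint\chi(x)\Gamma(x;y,z)\,dx\,dz=\beta\chi(y)+O(|\Gamma|_*/M)$$
uniformly in $y$, and the same holds with $y$ and $z$ exchanged. The first two terms therefore contribute $\beta A_0+O(|\Gamma|_*/M)$.

The contribution of the third term has mean $o(|\Gamma|_*)$, by the mean square continuity of $\sigma$. Its derivative in a direction $u$ is at most a constant times
$$\sup|\sigma_0|\iiint|\Gamma|\,|u(y)-u(z)|\lesssim\sup|\sigma_0|\,\frac{|\Gamma|_*}M\int|\nabla u|.$$
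Here we integrated $\nabla u$ along the geodesic from $y$ to $z$ and used rotation invariance. Since $l^2\lesssim1/c_l$, the last integral is bounded by a constant times the Cameron–Martin norm of $u$. By Jensen's inequality, $\mathbb E\sup\sigma_0^2\le\mathbb E\sup\sigma^2<\infty$. The Poincaré inequality now proves the claim.

Both $K$ and $J$ annihilate constants, $\sigma_0$ and $\sigma_0^2$. In $KX$ and $JX$ we may thus replace $X$ by
$$\phi+\nu W+a\sigma_1+\lambda(\sigma_1^2-\mathbb E\sigma_1^2).$$
Let $k_M$ and $k_L$ be the covariance functions of $\sigma_1$ and of $P_{\ge L/4}\sigma$. They are bounded by $O(s_M^2)$ and $O(s_L^2)$. Only multipoles $\ge L/4$ of $\sigma_1$ contribute to $J(a\sigma_1)$. The diagram formula therefore gives
$$\mathbb E[KX(x)\,JX(x)^2\mid\sigma_0]=\lambda\iint\Gamma(x;y,z)a(y)a(z)\,dy\,dz+\lambda^3\beta',$$
where
$$\begin{aligned}\Gamma(x;y,z)={}&4K(x,y)J(x,z)\int J(x,v)k_M(y,v)k_L(v,z)\,dv\\&+2J(x,y)J(x,z)\int K(x,v)k_L(y,v)k_L(v,z)\,dv,\\ \beta'={}&8\iiint K(x,y)J(x,z)J(x,v)\,k_M(y,z)k_M(z,v)k_M(v,y)\,dy\,dz\,dv.\end{aligned}$$
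The mass of $\Gamma$ is $\beta_1$, and (3) gives $|\Gamma|_*\lesssim s_M^2s_L^2\lesssim\beta_1$.

To bound $\beta'$, split $k_M(z,v)$ into $k_L$ and a remainder with multipoles below $L/4$. In the term containing the remainder, the two factors $J$ allow us to replace both other covariances by $k_L$. Hence
$$|\beta'|\lesssim s_M^4s_L^2+s_M^2s_L^4=o(\beta_1).$$
The assertion on $\mathcal B$ follows from the claim on (5).

For $\mathcal P$, the kernel is $K(x,y)K(x,z)k_M(y,z)$. It has mass $\pi_1$ and norm $O(s_M^2)$. The remaining terms are $\pi_0$ and the constant $2\lambda^2\iint K(x,y)K(x,z)k_M(y,z)^2=O(s_M^4)$. $\square$

## 4. The Cramér–Rao bound

We return to the general model (1), take $\Omega=S^2$, and let $f=f_L$ satisfy $f^2L\to0$. This range includes the detection threshold $|f|\approx1/L$, and it extends far beyond it.

Given $\Phi$, the data are a shifted white noise. The law of $X$ is therefore differentiable in quadratic mean, with score and Fisher information
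$$\mathcal S=\mathbb E\big[\nu^{-1}\langle W,q\rangle\mid X\big],\qquad \mathcal I_L(f)=\mathbb E\mathcal S^2.$$

### 4.1. The score and the information

Put
$$M=\max\{1,(\kappa|f|L)^{2/\alpha}\},\qquad \Lambda=\lceil\omega M\rceil,\qquad \Pi=P_{>2\Lambda},$$
where $\omega\to\infty$ so slowly that $\omega^{\alpha+1}(1+f^2L^2)/L\to0$. Sums over $i$ will run over $l\le\Lambda$. Define
$$\zeta_i(X)=2\langle Y_i,(C^{-1}\Pi X)(w\Pi X)\rangle-2\,\mathbb E\langle Y_i,(C^{-1}\Pi Z)(w\Pi Z)\rangle,$$
and let
$$\zeta_i=\zeta_i(Z),\qquad \mathcal N_l=\mathbb E\zeta_i^2,\qquad V_i=\zeta_i(X)/\mathcal N_l.$$
The statistic $V_i$ is quadratic in the data, and it estimates $f\Theta_i$. With $v_l=\mathcal N_l^{-1}+\kappa^2f^2c_l$, set
$$S^B=\sum_i\frac{X_i(V_i-fX_i)}{v_l},\qquad S^T=\sum_i\frac{f\kappa^2c_l}{v_l^2}\big[(V_i-fX_i)^2-v_l\big].$$
The first is a squeezed bispectrum, corrected by the observed power. The second involves the squeezed trispectrum $\sum_mV_i^2$. Finally, let $\mathcal N=\frac2\pi\sum_{l\ge0}(2l+1)w_l^2\approx L^2$, and
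$$\mathcal F^B=\sum_{l\ge0}(2l+1)\frac{\mathcal Nc_l}{1+\kappa^2f^2\mathcal Nc_l},\qquad \mathcal F^T=\sum_{l\ge0}(2l+1)\frac{2\kappa^4f^2\mathcal N^2c_l^2}{(1+\kappa^2f^2\mathcal Nc_l)^2}.$$
Write $\mathcal F=\mathcal F^B+\mathcal F^T$.

**Theorem 6.** *Assume Condition A and $f^2L\to0$.*

*a) We have*
$$\|\mathcal S-S^B-S^T\|^2=o(\mathcal F),\qquad \mathcal I_L(f)=(1+o(1))\,\mathcal F.$$
*Up to errors $o(\mathcal F)$, the statistics $S^B$ and $S^T$ are uncorrelated, with variances $\mathcal F^B$ and $\mathcal F^T$.*

*b) If $\kappa=0$, then $\mathcal I_L(f)\sim\mathcal N\sum_l(2l+1)c_l\approx L^2$. If $\kappa>0$ and $|f|L\to\infty$, then*
$$\mathcal I_L(f)\sim\frac{2\pi/\alpha}{\sin(2\pi/\alpha)}\,\frac{(c_\infty\kappa^2f^2\mathcal N)^{2/\alpha}}{f^2}\Big[\frac1{\kappa^2}+2\Big(1-\frac2\alpha\Big)\Big].$$
*The two terms in the bracket correspond to $\mathcal F^B$ and $\mathcal F^T$.*

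*c) Let $\kappa>0$. Every non-zero statistic $P=\sum_i(p_lX_iV_i+p_l'X_i^2)$ with deterministic coefficients satisfies*
$$\frac{(\partial_f\mathbb E_fP)^2}{\operatorname{Var}P}\le\mathcal F^B+o(\mathcal F),$$
*uniformly in the coefficients. The derivative is taken with the statistic held fixed.*

Since $\partial_f\mathbb E_fP=\operatorname{Cov}(P,\mathcal S)$, part (a) says that $S^B+S^T$ asymptotically saturates the Cramér–Rao inequality. Part (c) says that no weighting of the squeezed bispectra and the long-wavelength powers does so when $\kappa>0$ and $|f|L\to\infty$.

For the proof we introduce a notation for equality given the data. We write
$$F\equiv F'+O(t)$$
if $\mathbb E[F-F'\mid X]=\mathbb E[F''\mid X]$ for a polynomial $F''$ with $\|F''\|\lesssim t$. By hypercontractivity, such a relation may be multiplied by an $X$-measurable polynomial $P$, and the error becomes $O(t\|P\|)$.

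For a polynomial field $R$, let $\rho[R]=\delta(0,R/\nu)$. Thus $\mathcal S=\mathbb E[\rho[q]\mid X]$. For every polynomial direction $U$,
$$\delta(U)\equiv\rho[D_UX],\qquad D_UX=(e+2fQ\Phi)\cdot U^\Phi+\nu U^W.\tag{6}$$
Indeed, the direction $U-(0,D_UX/\nu)$ does not move $X$. Its divergence is therefore orthogonal to all smooth cylindrical functions of $X$.

Put $\varepsilon=(\Lambda^{\alpha/2}+|f|L)/L$. The multipoles in $[M,2M]$ show that $\mathcal F\gtrsim L^2s_M^2$. Our choice of $\omega$ then gives
$$\varepsilon L\Lambda+Ls_\Lambda=o(\mathcal F^{1/2}),\qquad \varepsilon|f|L\to0,\qquad \Lambda^\alpha=o(L).\tag{7}$$

*Proof of Theorem 6.* We use Lemmas 7, 8 and 9, which are proved in the next subsection.

*Step 1: the score in terms of unobserved variables.* Let $\Phi'=P_{\le\Lambda}\Phi$ and $\Phi''=\Phi-\Phi'$. Then
$$q=2Q\Phi'\cdot\Phi+R,\qquad R=\Phi''\cdot Q\Phi''-\Phi'\cdot Q\Phi'-\mathbb E(\Phi\cdot Q\Phi).$$
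By Lemma 1, $\|R\|\lesssim1$ and $\|R\|_C\lesssim Ls_\Lambda+\Lambda^{\alpha/2}$. Apply Lemma 7 to $R$, and Lemma 8 to each of the $p$ summands of $2Q\Phi'\cdot\Phi$. This gives
$$\rho[q]\equiv\sum_i\Theta_i\zeta_i+O(\varepsilon L+Ls_\Lambda).\tag{8}$$

*Step 2: one mode at a time.* Fix $i$, and put
$$g=\frac{G_i}{\sqrt{c_l}},\qquad h=\frac{H_i}{\sqrt{c_l}},\qquad x=\frac{\zeta_i}{\sqrt{\mathcal N_l}},$$
$$\mu=\sqrt{c_l\mathcal N_l},\qquad \theta=f\kappa\mu,\qquad t=\sqrt{1+\theta^2},\qquad y=\theta h+x,\qquad z=h-\theta x.$$
Then $\Theta_i\zeta_i=\mu(g+\kappa h)x$ and $\|y\|=\|z\|=t$.

The variables $g$ and $y$ are almost observed. Let $\widehat g=X_i/\sqrt{c_l}$ and $\widehat y=\sqrt{\mathcal N_l}(V_i-fX_i)$. We have $\mathbb Eq_i^2\lesssim c_l$ and $\nu/\sqrt{c_l}\lesssim\varepsilon$. Together with Lemma 9(b), this gives
$$\widehat g=g+O(\varepsilon),\qquad \widehat y=y+O\big(\varepsilon(1+|f|\mu)\big).\tag{9}$$

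Suppose that $\kappa>0$, so that the last error is $O(\varepsilon t)$. For $u\in\{1,g,h\}$, take the direction $U=(\sqrt{c_l}\,u\,Y_i\,n,\,0)$. Its divergence is $uh-\partial u/\partial h$. Since $e\cdot n=0$,
$$D_UX=2f\sqrt{c_l}\,u\,Y_i\,(Qn\cdot\Phi).$$
As $Qn\cdot e=\kappa$, relation (6) and Lemma 8 yield
$$z\equiv O(\varepsilon|\theta|),\qquad gz\equiv O(\varepsilon|\theta|),\qquad hz-1\equiv O(\varepsilon|\theta|).$$
Multiplying the first relation by $\widehat y$ and using (9), we also get $yz\equiv O(\varepsilon t^2)$.

We now use the algebraic identities
$$gx=\frac{gy}{t^2}-\frac{\theta\,gz}{t^2},\qquad hx=\frac{\theta(y^2-t^2)}{t^4}+\frac{yz}{t^4}-\frac{\theta(hz-1)}{t^2}.$$
They give
$$\Theta_i\zeta_i\equiv\frac{\mu\,gy}{t^2}+\frac{\kappa\theta\mu\,(y^2-t^2)}{t^4}+O(\varepsilon\mu).\tag{10}$$
Let $S_0^B$ and $S_0^T$ be the sums over $i$ of the two main terms. Replacing $g,y$ by $\widehat g,\widehat y$ turns them into $S^B$ and $S^T$, at a further cost $O(\varepsilon\mu)$ for each $i$. By the Cauchy–Schwarz inequality, $\sum_i\mu\lesssim L\Lambda$. Hence (7), (8) and (10) give
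$$\|\mathcal S-S^B-S^T\|+\|S^B-S_0^B\|+\|S^T-S_0^T\|=o(\mathcal F^{1/2}).\tag{11}$$

If $\kappa=0$, then $y=x$ and (10) is an identity. By (9), the total cost of the replacement is $O(\varepsilon L\Lambda+\varepsilon|f|L^2)=o(L)$. So (11) holds in this case too.

*Step 3: variances.* The variables $g_i,h_i$ are independent standard Gaussians, independent of the $x_i$. The $x_i$ are orthonormal by isotropy. Thus $S_0^B$ and $S_0^T$ are centred and uncorrelated, with
$$\operatorname{Var}S_0^B=\sum_i\frac{\mu^2}{t^2},\qquad \operatorname{Var}S_0^T=\sum_i\frac{2\kappa^2\theta^2\mu^2}{t^4}+\sum_{i,j}\gamma_i\gamma_j\operatorname{Cum}(x_i,x_i,x_j,x_j),$$
where $\gamma_i=\kappa\theta\mu/t^4$. By Lemma 9(c), the double sum is
$$O(\Lambda^3L^{-2})\sum_i\gamma_i^2=o(\mathcal F).$$
By Lemma 9(a), we may replace $\mathcal N_l$ by $\mathcal N$. The terms of $\mathcal F$ with $l>\Lambda$ sum to $O(L^2s_\Lambda^2)=o(\mathcal F)$. This proves (a).

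*Step 4: parts (b) and (c).* The case $\kappa=0$ of (b) is immediate. In the other case, rescale $l$ by $(c_\infty\kappa^2f^2\mathcal N)^{1/\alpha}$, which tends to infinity. The resulting Riemann sums converge to
$$\int_0^\infty\frac{2u\,du}{1+u^\alpha}=\frac{2\pi/\alpha}{\sin(2\pi/\alpha)},\qquad \int_0^\infty\frac{2u\,du}{(1+u^\alpha)^2}=\Big(1-\frac2\alpha\Big)\frac{2\pi/\alpha}{\sin(2\pi/\alpha)}.$$

For (c), rewrite $P$ as $\sum_i(a_l\widehat g\widehat y+a_l'\widehat g^2)$, and let $P_0=\sum_i(a_lgy+a_l'g^2)$. Then
$$\operatorname{Var}P_0=\sum_i(a_l^2t^2+2a_l'^2).$$
By (9) and the Cauchy–Schwarz inequality, $\|P-P_0\|\lesssim\varepsilon\Lambda(\operatorname{Var}P_0)^{1/2}$, and $\varepsilon\Lambda\to0$. Moreover $P_0$ is uncorrelated with $S_0^T$. It follows from (11) that
$$|\operatorname{Cov}(P,\mathcal S)|\le(\operatorname{Var}P)^{1/2}\big((\mathcal F^B)^{1/2}+o(\mathcal F^{1/2})\big),$$
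which proves (c). $\square$

### 4.2. Three lemmas

For a field $R$, define the direction
$$\mathcal OR=\big(e\,wR,\ \nu^{-1}(1-w)R\big).$$
It moves $Z$ by $R$, and it does not move the residual $\Phi-e\,wZ$. We have $\mathbb E|\mathcal OR|^2=\|R\|_C^2$. For deterministic $R$, the divergence is $\delta(\mathcal OR)=\langle C^{-1}Z,R\rangle$.

**Lemma 7.** *For every polynomial field $R$,*
$$\rho[R]\equiv\delta(\mathcal OR)-\rho[2f\Theta\,wR],\qquad \rho[R]\equiv O\big(\|R\|_C+|f|L\|R\|\big).$$

*Proof.* The first relation is (6), because $D_{\mathcal OR}X=R+2f\Theta\,wR$. Iterate it, with $R_0=R$ and $R_{k+1}=-2f\Theta\,wR_k$. By Lemma 1(a),
$$\|R_{k+1}\|\lesssim|f|\|R_k\|,\qquad \|R_{k+1}\|_C\lesssim|f|\big(\|R_k\|_C+L\|R_k\|\big).$$
Each term $\delta(\mathcal OR_k)$ is therefore within the stated bound. Stop at $k=\lceil\alpha\rceil$. Since $|f|\le L^{-1/2}$ for large $L$,
$$\|\rho[R_k]\|\lesssim\|R_k\|/\nu\lesssim|f|^kL^{\alpha/2}\|R\|\le|f|L\|R\|.\qquad\square$$

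**Lemma 8.** *Let $k\in\mathbb R^p$ be fixed. Let $\Xi$ be a polynomial field with multipoles at most $\Lambda$ that depends only on $P_{\le\Lambda}\Phi$. Then*
$$\rho[2\,\Xi\,(k\cdot\Phi)]\equiv(k\cdot e)\sum_i\Xi_i\zeta_i+O(\varepsilon L\|\Xi\|).$$

*Proof.* We may assume $\|\Xi\|=1$. Let $R=\Pi\big(2\,\Xi\,(k\cdot\Pi\Phi)\big)$. The difference between $2\,\Xi\,(k\cdot\Phi)$ and $R$ has norm $O(1)$ and multipoles at most $3\Lambda$. By Lemma 7, it contributes $O(\Lambda^{\alpha/2}+|f|L)=O(\varepsilon L)$.

Lemma 1(a) gives $\|R\|\lesssim1$ and $\|R\|_C\lesssim L$. Using both parts of Lemma 7, we obtain
$$\rho[R]\equiv\delta(\mathcal OR)+O(|f|L).$$

Write $\Pi\Phi=e\,w\Pi Z+\Phi^\perp$. The field $\Phi^\perp$ is independent of $Z$ and of $P_{\le\Lambda}\Phi$. The direction $\mathcal OR$ moves neither $\Phi^\perp$ nor $\Xi$. Hence
$$\delta(\mathcal OR)=(k\cdot e)\sum_i\Xi_i\zeta_i+\langle u,k\cdot\Phi^\perp\rangle,\qquad u=2\Pi\big(\Xi\,C^{-1}\Pi Z\big).$$

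The last term is linear in $\Phi^\perp$, with coefficients independent of $\Phi^\perp$. It therefore equals $\delta(U)$ for a direction $U$ that moves only $\Phi^\perp$. The covariance of $\Phi^\perp$ is $c(I-w\,ee^{\top})$, so
$$U^\Phi=c\,\big(k-(k\cdot e)\,e\,w\big)u.$$
For $N\ge2\Lambda$, the multipoles of $U^\Phi$ in $(N,2N]$ have norm at most a constant times
$$c_N\|P_{\le3N}C^{-1}Z\|\lesssim Nc_N^{1/2}\approx s_N.$$
Consequently $\|U^\Phi\|\lesssim1$ and $\|U^\Phi\|_C\lesssim L$.

Since $U$ does not move $Z$, we have $D_UX=2fQ\Phi\cdot U^\Phi$. By (6), Lemma 1(a) and Lemma 7, $\delta(U)\equiv O(|f|L)$. $\square$

**Lemma 9.** *Uniformly over modes $i,j$ with multipoles at most $\Lambda$:*

*a) $\mathcal N_l\sim\mathcal N$;*

*b) $\zeta_i(X)=\zeta_i+f\mathcal N_l\Theta_i+O(|f|L+f^2L^2c_l^{1/2})$;*

*c) the variables $x_i=\zeta_i/\sqrt{\mathcal N_l}$ satisfy $|\operatorname{Cum}(x_i,x_i,x_j,x_j)|\lesssim\Lambda/L^2$.*

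*Proof.* a) In the standard Gaussian coordinates $C^{-1/2}\Pi Z$, the variable $\zeta_i$ is a centred quadratic form. Its symmetric matrix $B_i$ has entries
$$\Big(w_{l'}\sqrt{C_{l'}/C_{l''}}+w_{l''}\sqrt{C_{l''}/C_{l'}}\Big)\int Y_iY_{l'm'}Y_{l''m''},\qquad l',l''>2\Lambda,$$
and $\mathcal N_l=2\operatorname{tr}B_i^2$. Non-zero entries have $|l'-l''|\le\Lambda$. The bracket is therefore $O(w_{l'})$. By Condition A, it equals $(2+o(1))w_{l'}$ for $l'\ge(\Lambda L)^{1/2}$.

By Parseval's identity and the addition formula, the squared integrals sum to $(2l'+1)/(4\pi)$ over $m'$ and all $(l'',m'')$. The multipoles $l'<(\Lambda L)^{1/2}$ thus contribute $O(\Lambda L)=o(L^2)$. The others contribute $(1+o(1))\mathcal N$.

b) Split $C^{-1}\Pi$ into blocks $(N,2N]$, with $N=2\Lambda,4\Lambda,\dots$. In each block, $w\Pi$ may be restricted to $(N/2,4N]$. The product of the sizes of the two multipliers is $O(w_N/C_N)$. By Lemma 2, the errors sum to
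$$O\Big(\sum_N\big(|f|Nw_N^{3/2}+f^2N^2w_N^2c_l^{1/2}\big)\Big)=O(|f|L+f^2L^2c_l^{1/2}).$$
This also shows that the series defining $\zeta_i(X)$ converges in $L^2$.

By the formula for $r_l$, the total coefficient of $f\Theta_i$ is $\mathbb E[D_{\mathcal OR}\zeta_i]$, where $R=2\Pi(Y_i\,w\Pi Z)$. Since $\delta(\mathcal OR)=\zeta_i$, this coefficient is exactly $\mathbb E\zeta_i^2=\mathcal N_l$.

c) Multiplication by $Y_i$ connects only neighbouring dyadic blocks, and $C$ varies by a bounded factor across these. Hence the operator norm of $B_i$ is $\lesssim\sup|Y_i|\lesssim\Lambda^{1/2}$. The joint cumulant of the quadratic forms $\zeta_i,\zeta_i,\zeta_j,\zeta_j$ is bounded by a constant times $\operatorname{tr}(B_i^2B_j^2)\lesssim\Lambda L^2$. Dividing by the two variances, each $\approx L^2$, gives the result. $\square$

## 5. Discussion

Theorem 3 confirms the expectation of [9] that a needlets bispectrum can remain effective with missing data: on any open set it is rate-optimal among all procedures. The best configuration, however, depends on the goal. Near $f=0$ the weights in $S^B$ favour the lowest multipoles, as the heuristics of [9] suggest. To measure a fixed $f\ne0$ in the two-field model, one should instead take $j_1$ close to $(2/\alpha)j_2$.

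Theorem 6 shows when each side of the debate on the trispectrum is right. For $\kappa=0$ the information is asymptotic to $8\operatorname{Var}(G(x))\sum_l(2l+1)w_l^2$. This is the expression of [4], with the sum playing the role of the number of pixels, and the corrected bispectrum extracts all of it. For $\kappa>0$ and $|f|L\to\infty$, the Cramér–Rao bound on the standard deviation exceeds its value at $f=0$ by a factor of order $(|f|L)^{1-2/\alpha}$. The best statistic in Theorem 6(c) then has asymptotic efficiency
$$\frac1{1+2\kappa^2(1-2/\alpha)}.$$
This already happens for a sum of two layers with unequal weights. Both effects weaken as $\alpha\downarrow2$, which is consistent with the scale-invariant calculations of [4].

Several cases are not covered. We have assumed that the spectrum is known and that $\alpha>2$, and we have not treated transfer functions that depend on $l$. The exact constant is proved for the full sphere and $f^2L\to0$. At fixed $f$ we have found the rate in the two-field model; the constant there, and the rate for a general matrix $Q$, remain open.

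## References

[1] Babich, D. (2005). Optimal estimation of non-Gaussianity. *Phys. Rev. D* 72, 043003.

[2] Chen, E., Green, D. and Lee, V. S. H. (2026). Primordial non-Gaussianity and the field-level Cramer-Rao bound. arXiv:2603.22415.

[3] Chong, C., Hoffmann, M., Liu, Y., Rosenbaum, M. and Szymanski, G. (2024). Statistical inference for rough volatility: minimax theory. *Ann. Statist.* 52.

[4] Creminelli, P., Senatore, L. and Zaldarriaga, M. (2007). Estimators for local non-Gaussianities. *JCAP* 03, 019. arXiv:astro-ph/0606001.

[5] Gobet, E. (2001). Local asymptotic mixed normality property for elliptic diffusion: a Malliavin calculus approach. *Bernoulli* 7, 899–912.

[6] Hoffmann, M. (2002). Rate of convergence for parametric estimation in a stochastic volatility model. *Stochastic Process. Appl.* 97, 147–170.

[7] Kamionkowski, M., Smith, T. L. and Heavens, A. (2011). The CMB bispectrum, trispectrum, non-Gaussianity, and the Cramer-Rao bound. *Phys. Rev. D* 83, 023007. arXiv:1010.0251.

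[8] Kogo, N. and Komatsu, E. (2006). Angular trispectrum of CMB temperature anisotropy from primordial non-Gaussianity with the full radiation transfer function. *Phys. Rev. D* 73, 083007.

[9] Lan, X. and Marinucci, D. (2008). The needlets bispectrum. *Electron. J. Stat.* 2, 332–367. arXiv:0802.4020.

[10] Lyth, D. H. and Rodríguez, Y. (2005). Inflationary prediction for primordial non-Gaussianity. *Phys. Rev. Lett.* 95, 121302.

[11] Marinucci, D. (2006). High-resolution asymptotics for the angular bispectrum of spherical random fields. *Ann. Statist.* 34, 1–41.

[12] Narcowich, F. J., Petrushev, P. and Ward, J. D. (2006). Localized tight frames on spheres. *SIAM J. Math. Anal.* 38, 574–594.

[13] Nualart, D. (2006). *The Malliavin Calculus and Related Topics*, 2nd ed. Springer.

[14] Pearson, R., Lewis, A. and Regan, D. (2012). CMB lensing and primordial squeezed non-Gaussianity. *JCAP* 03, 011.

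[15] Rudjord, Ø. et al. (2009). An estimate of the primordial non-Gaussianity parameter $f_{NL}$ using the needlet bispectrum from WMAP. *Astrophys. J.* 701. arXiv:0901.3154.

[16] Smith, T. L., Grin, D. and Kamionkowski, M. (2013). Improved estimator for non-Gaussianity in cosmic microwave background observations. *Phys. Rev. D* 87, 063003.

[17] Suyama, T. and Yamaguchi, M. (2008). Non-Gaussianity in the modulated reheating scenario. *Phys. Rev. D* 77, 023505.
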